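\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ff}{\mathbf f}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dds}{\left.\frac{d}{ds}\right|_{s=0}}

\title{Endofunctors of manifolds and graded bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

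\begin{document}
\maketitle

\begin{abstract}
We describe the functors $F$ from the category of connected smooth manifolds to itself, without assuming locality, continuity, a projection onto the base, or preservation of products. The main result states that, if $F$ takes a point to a point, then $F(M)$ is a natural covering of a bundle over a Cartesian power $M^k$. Its fiber is a $k$-tuple graded space, on which smooth maps act polynomially through finite jets at $k$ points. The number $k$, the action and the covering form a complete set of invariants. A general functor has a canonical open subfunctor which is a smooth family of such functors and coincides with it on simply connected manifolds. It follows that an endofunctor preserves products if and only if $\dim F(M)$ is bounded by a multiple of $\dim M$, and that the tangent bundle and the coverings of $M\times M$ are the only functorial ways of doubling the dimension. We also prove that contravariant endofunctors are constant.
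\end{abstract}

\section{Introduction}

The familiar constructions which turn manifolds into manifolds, and apply to all smooth maps, are given in coordinates by polynomials in finitely many derivatives. For the higher tangent bundles $T^nM$ these polynomials are governed by a grading. Grabowski and Rotkiewicz \cite{GR} showed that such a grading requires nothing more than a smooth action of the monoid $(\R,\cdot)$: every such action, called a {\it homogeneity structure}, comes from a {\it graded bundle}. Their program of recognizing geometric fibrations from actions was continued for some other monoids in \cite{JR}.

In this paper we put the same question to an action of {\it all} smooth maps, that is, to a functor from manifolds to manifolds. Which functorial constructions of manifolds exist?

The theory of natural bundles, founded by Nijenhuis \cite{Nij}, answers this question under additional axioms. A {\it bundle functor} comes with a projection $F(M)\to M$ and is local: $F(U)$ is the part of $F(M)$ over $U$, for each open $U\subset M$. In a fixed dimension such functors are regular and of finite order, by the theorems of Palais and Terng \cite{PT} and of Epstein and Thurston \cite{ET}. Bundle functors defined on all smooth maps were studied by Kol\'a\v r and Slov\'ak \cite{KS} and by Mikulski; see \cite[Section 38]{KMS}. In particular, their fibers are Euclidean spaces if $F$ has the {\it point property} $F(\pt)=\pt$. The other classical axiom is preservation of products. Eck \cite{Eck}, Kainz and Michor \cite{KM}, and Luciano \cite{Luc} proved that the product preserving bundle functors are the Weil functors $T^A$. Without locality, product preserving functors lead to products of Weil functors and their coverings \cite{KM}, \cite[Section 36]{KMS}.

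We drop both axioms. Our main result (Theorems \ref{t:main} and \ref{t:morph}) classifies all functors with the point property from connected manifolds to connected manifolds, together with their natural transformations. Such a functor admits only a finite number $k$ of natural maps $F(M)\to M$. Together they make $F(M)$ a covering of a bundle over $M^k$. The fiber of this bundle is a $k$-tuple graded space, and a smooth map acts on the fiber over $(x_1,\dots,x_k)$ through its jets at $x_1,\dots,x_k$. The $k$ jets can be varied independently, even where the points collide. The bundle functors are the case $k=1$, and the product preserving functors are the case in which all fiber coordinates have degree one. Once a connection on $M$ is chosen, $F(M)$ becomes a $k$-tuple graded bundle over a covering of $M^k$. Thus the appearance of graded bundles is forced by functoriality alone.

Without the point property one meets functors such as Connes' tangent groupoid, which deforms $M\times M$ into $TM$. We prove that on simply connected manifolds every endofunctor is a deformation of this kind, with parameter space $F(\pt)$ (Theorem \ref{t:family}). Even if the values of $F$ are disconnected, $F(f)p$ depends only on the homotopy class of $f$ relative to a finite jet at finitely many points (Theorem \ref{t:jets}).

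There is a parallel theory for groups. Hurtado \cite{Hur} proved automatic continuity for homomorphisms between diffeomorphism groups, and Chen and Mann \cite{CM} described the individual orbits of their actions in terms of jets over coverings of configuration spaces. How the orbits fit together is known there only in special cases. For functors we can determine the whole space, and the tool is the theorem of \cite{GR}. It makes a certain characteristic polynomial algebraic, and the linear factors of this polynomial are the natural maps $F(M)\to M$. Two other ideas are borrowed. The reduction of regularity to an action of translations comes from \cite{ET}, and the use of ideals of finite codimension comes from \cite{KM}.

As in the theory of natural bundles, the classification is in terms of actions of jets. We do not list these actions, which include all Weil algebras.

\section{Graded spaces}

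Manifolds are smooth, Hausdorff, second countable and without boundary. Their components are finite-dimensional, possibly of different dimensions. We write $\cM$ for the category of manifolds and smooth maps, and $\cC$ for the full subcategory of nonempty connected manifolds. Vector spaces are real and finite-dimensional.

A {\it graded space} is a manifold $P$ with an action $h$ of $(\R,\cdot)$ and a diffeomorphism $(y^1,\dots,y^N):P\to\R^N$ such that $y^a\circ h_t=t^{w_a}y^a$ for some integers $w_a\geq1$. The $y^a$ are called {\it homogeneous coordinates}, and the point $h_0(P)$ is the {\it origin}. A smooth function $z$ is {\it homogeneous of degree} $d$ if $z\circ h_t=t^dz$. A {\it graded bundle} is a locally trivial bundle of graded spaces. A {\it $k$-tuple} graded space or bundle carries $k$ commuting homogeneity structures. We shall use the following result.

\begin{theo}[{\cite[Theorems 4.1, 4.2 and Lemma 2.1]{GR}}]\label{t:GR}
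For any smooth action $h$ of the monoid $(\R,\cdot)$ on a connected manifold $P$, the map $h_0:P\to h_0(P)$ is a graded bundle with homotheties $h_t$. On a graded space, smooth homogeneous functions are polynomials in homogeneous coordinates.
\end{theo}

\begin{lem}\label{l:graded}
\begin{itemize}
\item[(a)] An equivariant smooth map of graded spaces which is a submersion at the origin is a coordinate projection in suitable homogeneous coordinates.
\item[(b)] Let the monoid $\End(V)^k$ act smoothly on a manifold $P$, with zero acting as a constant map. Then $P$ is a graded space with respect to the scalars, and in suitable homogeneous coordinates the action is a polynomial linear representation.
\end{itemize}
\end{lem}

\begin{proof}
Observe first that homogeneous functions of positive degrees whose differentials at the origin form a basis are homogeneous coordinates. Indeed, they define an equivariant map into $\R^N$ which is a diffeomorphism near the origin, and the diffeomorphisms $h_t$, $t>0$, contract both spaces to their origins.

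For (a), pull back homogeneous coordinates from the target, and complete them to such a system with some of the coordinates of the source.

In (b), $P$ is connected, so it is a graded space by Theorem \ref{t:GR}. Let $\mathcal A_d$ be the finite-dimensional space of homogeneous functions of degree $d$. Since scalars are central, each $a\in\End(V)^k$ acts on $\mathcal A_d$ by pull-back. The operator $a^*$ is smooth and homogeneous of degree $d$ in $a$, hence polynomial in $a$. Polynomial representations of $\GL(V)^k$ are completely reducible, and this group is dense in the monoid. Therefore the subspace of functions in $\mathcal A_d$ with zero differential at the origin has an invariant complement $C_d$. A homogeneous basis of $\bigoplus_{d\geq1}C_d$ gives the required coordinates.
\end{proof}

\section{Multijet bundles}

We now construct the functors which occur in the classification. Tuples of maps, denoted by bold letters, are composed componentwise.

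\begin{definition}
Let $k\geq0$. A {\it $k$-point jet system} $S$ consists of manifolds $S_m$, $m\geq0$, with $S_0=\pt$, and of a map
$$S_m\to S_n,\qquad s\mapsto\ff\cdot s,$$
for each $k$-tuple $\ff=(f_1,\dots,f_k)$ of smooth germs $(\R^m,0)\to(\R^n,0)$. We require that
\begin{itemize}
\item[(i)] $(\id,\dots,\id)\cdot s=s$ and $(\ff'\circ\ff)\cdot s=\ff'\cdot(\ff\cdot s)$;
\item[(ii)] for each $m$ there is $r$ such that, for all $n$, the point $\ff\cdot s$ is a smooth function of $s\in S_m$ and of the $r$-jets of $f_1,\dots,f_k$ at $0$.
\end{itemize}
\end{definition}

\begin{prop}\label{p:poly}
Each $S_m$ is a $k$-tuple graded space. In homogeneous coordinates, $\ff\cdot s$ is a polynomial in $s$ and in the Taylor coefficients of $\ff$.
\end{prop}

\begin{proof}
The monoid $\End(\R^m)^k$ acts on $S_m$, and the action of zero factors through $S_0$. So Lemma \ref{l:graded}(b) applies, and the tuples $(t_1\id,\dots,t_k\id)$ give $k$ commuting homogeneity structures. Let $z$ be a coordinate of total degree $d$ on $S_n$. Then $z(\ff\cdot s)$ is homogeneous of degree $d$ under $\ff\mapsto t\ff$. It is therefore a finite sum $\sum_Ac_A(s)\ff^A$, where the $\ff^A$ are monomials in the Taylor coefficients. The identity $(\ff\circ t\,\id)\cdot s=\ff\cdot h_t(s)$ shows that each $c_A$ is homogeneous, hence polynomial.
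\end{proof}

For a manifold $M$ of dimension $m$, let $S[M]$ be the set of classes $[\mathbf u;s]$, where $s\in S_m$ and $\mathbf u$ is a $k$-tuple of germs of local diffeomorphisms $(\R^m,0)\to M$. Here we identify $[\mathbf u\circ\mathbf g;s]$ with $[\mathbf u;\mathbf g\cdot s]$ for invertible $\mathbf g$. By (ii), the map
$$S[M]\to M^k,\qquad [\mathbf u;s]\mapsto(u_1(0),\dots,u_k(0)),$$
is a smooth bundle with fiber $S_m$, trivial over products of charts. We call it a {\it multijet bundle}. A tuple $\ff$ of smooth maps $f_i:U_i\to N$, defined on open subsets of $M$, induces a smooth map
$$S[\ff]:S[M]|_{U_1\times\dots\times U_k}\to S[N],\qquad
[\mathbf u;s]\mapsto[\mathbf v;(\mathbf v^{-1}\circ\ff\circ\mathbf u)\cdot s],$$
where $v_i$ is any germ of a chart centered at $f_i(u_i(0))$. These maps respect composition. With $S[f]=S[f,\dots,f]$ we obtain a functor $\cC\to\cC$.

Regarding $x\in M$ as a map $\pt\to M$, put $o(x)=S[x](\pt)$. This is the origin of the fiber over $(x,\dots,x)$. As the fibers are contractible,
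$$\pi_1(S[M],o(x))=\pi_1(M,x)^k.$$

\begin{definition}
A {\it natural subgroup} $H$ of $\pi_1^k$ assigns to each pointed connected manifold a subgroup $H(M,x)\subset\pi_1(M,x)^k$ containing the diagonal, in such a way that $f_*H(M,x)\subset H(N,f(x))$ for all smooth $f:M\to N$.
\end{definition}

Every homotopy class of paths in $M$ is the track of a point under an isotopy of $M$. Hence the groups $H(M,x)$ correspond to one another under transport along paths. Let
$$F_{S,H}(M)\to S[M]$$
be the connected pointed covering which belongs to $H(M,x)$. Since $H$ contains the diagonal, $o$ lifts to a map $c:M\to F_{S,H}(M)$ through the base point. The fundamental group at $c(x')$ is then $H(M,x')$ for every $x'$, so the pair $(F_{S,H}(M),c)$ is independent of $x$, up to a unique isomorphism. By the lifting criterion, $S[f]$ has a unique lift $F_{S,H}(f)$ with $F_{S,H}(f)\circ c=c\circ f$. Thus $F_{S,H}:\cC\to\cC$ is a functor with the point property.

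\begin{example}
The $1$-point jet systems give the bundle functors with the point property, such as $T^nM$, the Weil bundles $T^AM$ and $\Lambda^2TM$. The bundle over $M^2$ with fibers $T_xM\otimes T_yM$ comes from a $2$-point system. It is not local and does not preserve products.
\end{example}

\begin{example}
Let $k=2$ and let all $S_m$ be points. If $H$ is the diagonal, then $F_{S,H}(M)$ is the fundamental groupoid $\Pi_1(M)$. In general $H=\{(a,b):a^{-1}b\in N\}$ for a normal subgroup $N\subset\pi_1$ preserved by all smooth maps, for instance the commutator subgroup. Then $F_{S,H}(M)=\Pi_1(M)/N$.
\end{example}

\begin{prop}\label{p:conn}
A linear connection on $M$ makes $F_{S,H}(M)$ a $k$-tuple graded bundle over a covering of $M^k$. This bundle is isomorphic to the pull-back of the bundle associated with a polynomial representation of $\GL(\R^m)^k$, where $m=\dim M$.
\end{prop}

\begin{proof}
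Normal coordinates assign to each frame a germ of a chart, equivariantly under $\GL(\R^m)$. Hence $S[M]=(\operatorname{Fr}M)^k\times_{\GL(\R^m)^k}S_m$, where $\operatorname{Fr}M$ is the frame bundle. The $k$ homogeneity structures of $S_m$ commute with the structure group, whose action is linear by Lemma \ref{l:graded}(b). Finally, every covering of $S[M]$ is pulled back from $M^k$.
\end{proof}

\section{Supports}

In this section $F:\cC\to\cM$ is an {\it arbitrary} functor. For a smooth map $u$ from $M$ to a vector space $V$, we write
$$\Gamma_u:M\to M\times V,\qquad\Gamma_u(x)=(x,u(x)).$$
In particular, $\Gamma_t$ is the graph of the constant $t$.

\begin{lem}\label{l:seq}
Let $t_n\to t_*$ be a sequence of distinct reals, different from $t_*$. Let $c$ be a map from $\R$ to a metrizable space such that $c(g(t_n))\to c(g(t_*))$ for every smooth $g:\R\to\R$. Then $c$ is continuous.
\end{lem}

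\begin{proof}
It suffices to show that every sequence $s_j\to s_*$ has a subsequence along which $c$ tends to $c(s_*)$. Choose bump functions $\beta_n$ with $\beta_n(t_n)=1$ and with disjoint compact supports not containing $t_*$. Choose a subsequence with $|s_{j_n}-s_*|\,\|\beta_n\|_{C^n}\leq2^{-n}$. Then $g=s_*+\sum_n(s_{j_n}-s_*)\beta_n$ is smooth, $g(t_n)=s_{j_n}$ and $g(t_*)=s_*$.
\end{proof}

\begin{theo}\label{t:reg}
Every functor $F:\cC\to\cM$ is regular: if $f_s:M\to N$ is a smooth family of maps, then $(s,p)\mapsto F(f_s)p$ is smooth.
\end{theo}

\begin{proof}
Fix $p\in F(M)$ and put $c(t)=F(\Gamma_t)p\in F(M\times\R)$. The graph of $c$ is an uncountable subset of a second countable metrizable space, so it has a non-isolated point. This gives distinct $t_n\to t_*$ with $c(t_n)\to c(t_*)$. Since $c\circ g=F(\id\times g)\circ c$, Lemma \ref{l:seq} shows that $c$ is continuous.

The translation $\tau_t$ of $M\times\R$ is the composition of $\Gamma_t:M\times\R\to M\times\R^2$ with a fixed map. Applying the above to $M\times\R$, we see that the action $t\mapsto F(\tau_t)$ of $(\R,+)$ on $F(M\times\R)$ is separately continuous. A separately continuous action of a locally compact group on a locally compact Hausdorff space is continuous \cite{Ell}. A continuous action of a Lie group by smooth diffeomorphisms is smooth \cite[Section 5.2]{MZ}. So our action is smooth.

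Composing $n$ such actions, we find that the translations $\tau_s$, $s\in\R^n$, act smoothly on $F(M\times\R^n)$. Locally in the parameter, a smooth family is a map $f:M\times\R^n\to N$, and $F(f_s)=F(f)\circ F(\tau_s)\circ F(\Gamma_0)$.
\end{proof}

For $p\in F(M)$ put $\hat p=F(\Gamma_0)p\in F(M\times\R)$, and define
$$\delta_p:C^\infty(M)\to T_{\hat p}F(M\times\R),\qquad
\delta_p(\varphi)=\dds F(\Gamma_{s\varphi})p.$$
This map is linear, because $F(\Gamma_{s\varphi+t\psi})p$ is smooth in $(s,t)$. For $\psi\in C^\infty(M)$ let $m_\psi(x,t)=(x,\psi(x)t)$. Then $F(m_\psi)$ fixes $\hat p$. Its differential $A_p(\psi)$ at $\hat p$ satisfies
\begin{equation}\label{e:mult}
A_p(\psi)\delta_p(\varphi)=\delta_p(\psi\varphi),\qquad A_p(\varphi)A_p(\psi)=A_p(\varphi\psi).
\end{equation}
Hence $I_p=\ker\delta_p$ is an ideal, of codimension at most
$$d(p):=\dim T_{\hat p}F(M\times\R).$$

\begin{definition}
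The {\it support} of $p$ is the zero set $\supp p\subset M$ of the ideal $I_p$.
\end{definition}

We shall use the standard fact that every unital algebra homomorphism $C^\infty(M)\to\R$ is the evaluation at a point \cite[Section 35]{KMS}. Since $1+\varphi^2$ is always invertible, $\mathbb C$ is not a quotient of $C^\infty(M)$. So the maximal ideals of finite codimension are the ideals $\mathfrak m_x$ of points.

\begin{lem}\label{l:supp}
\begin{itemize}
\item[(a)] The set $\supp p$ has at most $d(p)$ points, and $I_p$ contains every function whose $d(p)$-jets vanish on $\supp p$.
\item[(b)] $\supp F(f)p\subset f(\supp p)$ for each $f:M\to N$.
\item[(c)] $\nu(p)\in\supp p$ for each natural transformation $\nu:F\to\Id$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The algebra $C^\infty(M)/I_p$ has dimension at most $d=d(p)$. It has at most $d$ maximal ideals, and the $(d+1)$st power of their product is zero. By comaximality, $I_p\supset\bigcap_{x\in\supp p}\mathfrak m_x^{d+1}$. By Taylor's formula, $\mathfrak m_x^{d+1}$ consists of the functions with zero $d$-jet at $x$.

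(b) We have $\delta_{F(f)p}(\varphi)=TF(f\times\id)\,\delta_p(\varphi\circ f)$. By (a), this is zero if $\varphi$ vanishes near $f(\supp p)$.

(c) Differentiating $\nu(F(\Gamma_{s\varphi})p)=(\nu(p),s\varphi(\nu(p)))$ at $s=0$, we get $\varphi(\nu(p))=0$ for $\varphi\in I_p$.
\end{proof}

\begin{theo}\label{t:jets}
Let $F:\cC\to\cM$ be any functor and $p\in F(M)$. If $f_s:M\to N$, $s\in\R$, is a smooth family whose $d(p)$-jets at the points of $\supp p$ do not depend on $s$, then $F(f_s)p$ does not depend on $s$. In particular, for maps $f$ into a vector space, $F(f)p$ depends only on these jets of $f$.
\end{theo}

\begin{proof}
Consider first a smooth family $u_s:M\to\R^n$ with $u_0=0$. Let $\dot u$ be its derivative at $s=0$, and let $e_a:\R\to\R^n$ be the coordinate axes. We claim that
\begin{equation}\label{e:vel}
\dds F(\Gamma_{u_s})p=\sum_aTF(\id\times e_a)\,\delta_p(\dot u^a).
\end{equation}
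Write $u_s=sw_s$ with $w$ smooth, and consider the family $(s_1w^1_s,\dots,s_nw^n_s)$ with parameters $(s_1,\dots,s_n,s)$. At the origin, the partial derivative in $s_a$ contributes the $a$th summand, and the partial derivative in $s$ contributes zero. Restriction to the diagonal gives (\ref{e:vel}).

Now write $f_s=f\circ\Gamma_s$ with $f:M\times\R\to N$. As we can shift $s$, it is enough to prove that the curve $F(f_s)p$ has zero velocity at $s=0$. Embed $N$ as a closed submanifold of $\R^n$. The induced metric is complete, and $\exp_y^{-1}(y')$ is defined and smooth for $(y,y')$ in a neighbourhood of the diagonal. Choose a smooth function $\varepsilon>0$ on $M$ such that $(f_0(x),f_s(x))$ lies in this neighbourhood for $|s|\leq\varepsilon(x)$. Put
$$\kappa_s(x)=\varepsilon(x)\sin(s/\varepsilon(x)),\qquad f'_s=f\circ\Gamma_{\kappa_s}.$$
Since $\dot\kappa=1$, formula (\ref{e:vel}) shows that $F(f'_s)p$ and $F(f_s)p$ have the same velocity at $0$.

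Put $u_s(x)=\exp_{f_0(x)}^{-1}(f'_s(x))\in\R^n$. Define $K:M\times\R^n\to N$ by $K(x,v)=\exp_{f_0(x)}(v^\top)$, where $v^\top$ is the part of $v$ tangent to $N$. Then $f'_s=K\circ\Gamma_{u_s}$. The components of $\dot u=\dot f$ have zero $d(p)$-jets on $\supp p$, so they belong to $I_p$. By (\ref{e:vel}), the velocity is zero.

For the last statement, join two maps with the same jets by a segment.
\end{proof}

The codimension of $I_p$ can jump with $p$. We therefore enclose the support in a set which varies regularly.

\begin{prop}\label{p:spec}
To each $p\in F(M)$ one can assign a finite set with multiplicities $\sigma(p)\subset M$ in such a way that
\begin{itemize}
\item[(a)] $\supp p\subset\sigma(p)$;
\item[(b)] the function $p\mapsto\sum_{x\in\sigma(p)}\varphi(x)$ is smooth for each $\varphi\in C^\infty(M)$;
\item[(c)] $\sigma(F(g)p)=g(\sigma(p))$ for each diffeomorphism $g$ of $M$.
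\end{itemize}
\end{prop}

\begin{proof}
Put $\rho_p(\varphi)=\dds A_p(s\varphi)$. By Theorem \ref{t:reg}, this endomorphism is smooth in $p$ and linear in $\varphi$. Differentiating the identities $A_p(s\varphi)A_p(t\psi)=A_p(st\varphi\psi)$ and $A_p(s\varphi)\delta_p(1)=s\delta_p(\varphi)$, which follow from (\ref{e:mult}), we get
$$\rho_p(\varphi)\rho_p(\psi)=\rho_p(\varphi\psi),\qquad\rho_p(\varphi)\delta_p(1)=\delta_p(\varphi).$$
So the image of the projection $\rho_p(1)$ is a finite-dimensional unital $C^\infty(M)$-module. Its composition factors have the form $C^\infty(M)/\mathfrak m_x$. Let $\sigma(p)$ consist of these points $x$, counted with multiplicities. The sum in (b) is then $\tr\rho_p(\varphi)$, which is smooth.

If $\varphi$ vanishes on $\sigma(p)$, then $\rho_p(\varphi)$ is nilpotent, so a power of $\varphi$ lies in $I_p$. This proves (a). Finally, (c) follows from $(g\times\id)\circ m_{\varphi\circ g}=m_\varphi\circ(g\times\id)$.
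\end{proof}

\section{Functors with the point property}

Throughout this section $F:\cC\to\cC$ is a functor with $F(\pt)=\pt$. For a vector space $V$, the monoid $\End(V)$ acts smoothly on $F(V)$ by Theorem \ref{t:reg}, and zero acts as a constant. Hence $F(V)$ is a graded space with $h_t=F(t\,\id)$.

The strategy is first to find the projection $F(M)\to M^k$, then to describe $F$ on vector spaces, and finally to pass to arbitrary manifolds.

\begin{lem}\label{l:factor}
Let $L$ be a vector space, and let $\chi(\lambda,z)$ be a polynomial on $\R\times L$ which is monic in $\lambda$. Assume that, for all $z,z'\in L$, the polynomial $\chi(\lambda,z+sz')$ is a product of real factors of the form $\lambda-a-sb$. Then $\chi=\prod_j(\lambda-\ell_j(z))$ for some affine functions $\ell_j$.
\end{lem}

\begin{proof}
Take a point at which the number of distinct roots is maximal. On a small ball around it, the distinct roots are continuous and have constant multiplicities. They are real analytic, since a root of multiplicity $e$ is a simple root of $\partial_\lambda^{e-1}\chi$. By the assumption, they are affine on every segment in the ball. So their Hessians vanish and they are affine. The resulting factorization holds over the ball, hence everywhere.
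\end{proof}

\begin{prop}\label{p:base}
There are only finitely many natural transformations $\nu_1,\dots,\nu_k:F\to\Id$. For every vector space $V$ and every $p\in F(V)$,
$$\supp p=\{\nu_1(p),\dots,\nu_k(p)\}.$$
\end{prop}

\begin{proof}
Let first $V=\R^3$, with basis $v_1,v_2,v_3$ and dual basis $\xi^1,\xi^2,\xi^3$. By Lemma \ref{l:graded}(b), we can identify $F(V)$ with a polynomial representation $L$ of $\End(V)$. We write $a\cdot p=F(a)p$. Proposition \ref{p:spec} shows that $\sigma(p)$ has a constant number $n$ of points, and that
\begin{equation}\label{e:equi}
\sigma(a\cdot p)=a(\sigma(p))
\end{equation}
for invertible $a$. By continuity, (\ref{e:equi}) holds for all $a\in\End(V)$.

Let $L'\subset L$ be the image of the idempotent $v_1\otimes\xi^1$. For $z\in L'$ put
$$\chi(\lambda,z)=\prod_{x\in\sigma(z)}(\lambda-\xi^1(x)).$$
The power sums $\sum_{x\in\sigma(z)}\xi^1(x)^d$ are smooth and homogeneous in $z$. So $\chi$ is a polynomial, by Theorem \ref{t:GR}. From (\ref{e:equi}) we get
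\begin{equation}\label{e:chi}
\chi(\lambda,(v_1\otimes\xi)\cdot p)=\prod_{x\in\sigma(p)}(\lambda-\xi(x))\qquad(p\in L,\ \xi\in V^*).
\end{equation}

Put $a_s=v_1\otimes(\xi^1+s\xi^2)$. We claim that every parametrized line in $L'$ has the form $s\mapsto a_s\cdot p$ for some $p\in L$. The space $L'$ is spanned by vectors $z$ with $h_t(z)=t^dz$ for some $d\geq1$. For such $z$ put $p(u)=((v_1+uv_2)\otimes\xi^1)\cdot z$. Then $a_s\cdot p(u)=(1+su)^dz$, so
$$a_s\cdot p(0)=z,\qquad a_s\cdot p'(0)=d\,s\,z.$$
The claim follows by linearity.

By (\ref{e:chi}) and Lemma \ref{l:factor}, we now have $\chi=\prod_{j=1}^n(\lambda-\ell_j)$. Regard both sides of (\ref{e:chi}) as polynomials in $\lambda$ over the ring of polynomials in $\xi$. Comparing the roots, we see that each $\ell_j((v_1\otimes\xi)\cdot p)$ is linear in $\xi$. Hence there are polynomial maps $x_j:L\to V$ such that
\begin{equation}\label{e:xj}
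\sigma(p)=\{x_1(p),\dots,x_n(p)\},\qquad \xi(x_j(p))=\mu_j(F(\xi)p).
\end{equation}
Here $\mu_j=\ell_j\circ F(v_1):F(\R)\to\R$, with $v_1$ viewed as a linear map $\R\to V$.

If $g_s$ is a smooth flow on $V$, then $s\mapsto g_s^{-1}(x_j(F(g_s)p))$ is a continuous curve in the finite set $\sigma(p)$. Therefore
\begin{equation}\label{e:flow}
x_j\circ F(g_s)=g_s\circ x_j.
\end{equation}
Let now $M\in\cC$ and $q\in F(M)$. For $\varphi\in C^\infty(M)$ put $\mu(\varphi)=\mu_j(F(\varphi)q)$. Given $\varphi$ and $\psi$, let $p=F(w)q$, where $w=(\varphi,\psi,0):M\to V$. By (\ref{e:xj}) we have $\mu(0)=0$ and $x_j(p)=(\mu(\varphi),\mu(\psi),0)$. Apply (\ref{e:flow}) to the flow $g_s(y)=y+s\Phi(y^1,y^2)v_3$, where $\Phi\in C^\infty(\R^2)$. The third coordinate at $s=1$ gives
$$\mu(\Phi(\varphi,\psi))=\Phi(\mu(\varphi),\mu(\psi)).$$
So $\mu$ is a unital algebra homomorphism, that is, the evaluation at a point $\nu(q)\in M$. The formula $\varphi\circ\nu=\mu_j\circ F(\varphi)$ shows that $\nu$ is smooth and natural, and that $\nu=x_j$ on $F(V)$.

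Conversely, let $\nu:F\to\Id$ be natural. Its components on $F(V)$ are homogeneous, hence polynomial, and $\nu(p)\in\supp p\subset\sigma(p)$. Thus $L$ is covered by the algebraic sets $\{\nu=x_j\}$, and one of them is the whole of $L$. Moreover, $\nu$ is determined by its values on $F(\R)$, because $\varphi\circ\nu=\nu\circ F(\varphi)$, and $F(\R)$ is a retract of $F(V)$. This proves finiteness, as well as the formula for $\supp p$ when $V=\R^3$.

For an arbitrary vector space $V$, Lemma \ref{l:supp}(c) gives one inclusion. If $\dim V\geq3$, the above proof applies with $w=(\varphi,\psi,0,\dots,0)$ and gives the other. If $\dim V<3$, then $V$ is a retract of $\R^3$ and we use Lemma \ref{l:supp}(b).
\end{proof}

From now on we write $\nu=(\nu_1,\dots,\nu_k):F(M)\to M^k$. The next step separates the $k$ points by means of an additional coordinate.

\begin{prop}\label{p:eucl}
There is a $k$-point jet system $S$ such that $F(V)\simeq S[V]$ over $V^k$ for all vector spaces $V$, naturally with respect to all smooth maps between them.
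\end{prop}

\begin{proof}
If $k=0$, all supports are empty. Theorem \ref{t:jets} then gives $F(\id_V)=F(0)$, so $F(V)=\pt$. Let $k\geq1$.

The $\nu_i$ are distinct polynomials on $F(\R)$, so they take distinct values at some point. Applying smooth maps $\R\to V$ to this point, we see that $\nu:F(V)\to V^k$ is onto. Its components are homogeneous of degree one, hence linear in homogeneous coordinates. So $\nu$ is a submersion.

Consider the equivariant map
$$(F(\pr_V),\ \nu\circ F(\pr_\R)):F(V\times\R)\to F(V)\times\R^k.$$
Its compositions with the maps $F(V)\to F(V\times\R)$ and $F(\R)\to F(V\times\R)$ induced by the inclusions are $(\id,0)$ and $(0,\nu)$. So it is a submersion at the origin, and it has a smooth section by Lemma \ref{l:graded}(a). We obtain a smooth map $\Lambda:F(V)\to F(V\times\R)$ such that
\begin{equation}\label{e:lift}
F(\pr_V)\Lambda(p)=p,\qquad\nu_i(\Lambda(p))=(\nu_i(p),i).
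\end{equation}

Fix functions $\beta_1,\dots,\beta_k$ on $\R$ such that $\beta_i$ is $1$ near $i$ and $0$ near the other integers. For a tuple $\ff$ of smooth maps $f_i:V\to W$ between vector spaces, put
$$\hat\ff(x,t)=\sum_i\beta_i(t)f_i(x),\qquad F[\ff]=F(\hat\ff)\circ\Lambda:F(V)\to F(W).$$
Clearly $\nu_i\circ F[\ff]=f_i\circ\nu_i$, and $F[\ff]$ is smooth in smooth families. Theorem \ref{t:jets} and Proposition \ref{p:base}, applied to $\Lambda(p)$, give two more properties:
\begin{itemize}
\item[(1)] $F[\ff]p$ depends only on $p$ and on the $r$-jets of the $f_i$ at $\nu_i(p)$, where $r=\dim F(V\times\R^2)$;
\item[(2)] if $g:V\to W$ agrees with $f_i$ near $\nu_i(p)$ for each $i$, then $F[\ff]p=F(g)p$.
\end{itemize}
For (2), compare $\hat\ff$ with $g\circ\pr_V$. In particular, $F[g,\dots,g]=F(g)$.

We claim that, for any tuple $\ff'$ of maps $W\to W'$,
\begin{equation}\label{e:comp}
F[\ff']F[\ff]p=F[\ff'\circ\ff]p.
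\end{equation}
Suppose first that the points $f_i(\nu_i(p))$ are distinct. Choose $g:W\to W'$ which agrees with $f'_i$ near the $i$th of them. By (2), the left-hand side is $F(g\circ\hat\ff)\Lambda(p)$. This equals the right-hand side, since $g\circ\hat\ff$ and $\widehat{\ff'\circ\ff}$ agree near $\supp\Lambda(p)$.

If the points are not distinct and $W\neq0$, replace $f_i$ by $f_i+siw$ for a fixed $w\neq0$, and let $s\to0$. If $W=0$, insert the maps $\iota:0\to\R$ and $\varpi:\R\to0$ and use the case already proved:
$$F[\ff'\circ\ff]=F[\ff'\circ\varpi]\,F[\iota\circ\ff]=F[\ff'\circ\varpi]\,F(\iota)\,F[\ff]=F[\ff']\,F[\ff].$$
The middle equality holds because all the $f_i$ coincide. This proves (\ref{e:comp}).

Put $S_m=\nu^{-1}(0)\subset F(\R^m)$ and $\ff\cdot s=F[\ff]s$. By (1), (2) and (\ref{e:comp}), this is a jet system. Smoothness in the jets follows by taking polynomial representatives. For $x\in(\R^m)^k$, let $\boldsymbol\tau_x$ be the tuple of translations by the $x_i$. The map
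$$S[\R^m]\to F(\R^m),\qquad[\boldsymbol\tau_x;s]\mapsto F[\boldsymbol\tau_x]s,$$
is a diffeomorphism, with inverse $p\mapsto[\boldsymbol\tau_{\nu(p)};F[\boldsymbol\tau_{-\nu(p)}]p]$. By (\ref{e:comp}), it intertwines $S[\ff]$ and $F[\ff]$.
\end{proof}

To pass to arbitrary manifolds we must exclude contributions such as $H_1(M;\R)$. This is done by the next lemma.

\begin{lem}\label{l:wedge}
Let $K$ be a covariant or contravariant functor from pointed connected manifolds to finite-dimensional vector spaces. If $K(\R^m,0)=0$ for all $m$, then $K=0$.
\end{lem}

\begin{proof}
Let $x\in M$, and let $U\simeq\R^m$ be a chart centered at $x$. Choose a smooth map $g:M\to U\subset M$ which is the identity on an open ball $D$ around $x$. Then $K(g)=0$. Choose $\alpha\in C^\infty(M)$ with $\alpha(x)=0$ and $\alpha=1$ outside $D$. The open set
$$W=(D\times\R)\cup\bigl(M\times\{t:\operatorname{dist}(t,\Z)<1/3\}\bigr)\subset M\times\R$$
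is connected. We give it the base point $(x,0)$. For $n\in\Z$ define pointed maps $a_n:M\to W$ and $b_n:W\to M$ by
$$a_n(y)=(y,n\alpha(y)),\qquad
b_n(y,t)=\begin{cases}y,&|t-n|<1/2,\\ g(y),&|t-n|>1/3.\end{cases}$$
The two formulas agree on the overlap, because there $y\in D$. We have $b_n\circ a_n=\id$, and $b_n\circ a_l=g$ for $l\neq n$. So $K(W)$ contains a direct sum of infinitely many copies of $K(M,x)$, which forces $K(M,x)=0$.
\end{proof}

\begin{theo}\label{t:main}
Every functor $F:\cC\to\cC$ with $F(\pt)=\pt$ is isomorphic to $F_{S,H}$ for a $k$-point jet system $S$ and a natural subgroup $H\subset\pi_1^k$. Here $k$ is the number of natural transformations $F\to\Id$. Moreover, every point of $F(M)$ has the form $F(f)q$, where $f$ is a smooth map from a vector space to $M$.
\end{theo}

\begin{proof}
We identify $F$ with $S[\,\cdot\,]$ on vector spaces, by Proposition \ref{p:eucl}. We shall construct a natural map $\theta:F(M)\to S[M]$ and prove that it is a covering.

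Take a closed embedding $j:M\to\R^n$ and a retraction $r$ of a tubular neighbourhood onto $M$. Choose a smooth map $\bar r:\R^n\to\R^n$ equal to $j\circ r$ near $M$. For $p\in F(M)$, the point $F(j)p\in S[\R^n]$ lies over $M^k$, by naturality of $\nu$. So we can define a smooth map by $\theta(p)=S[r]F(j)p$. Since $\bar r\circ j=j$,
$$S[j]\theta(p)=S[\bar r]F(j)p=F(j)p.$$
Every smooth map $\varphi$ from $M$ to a vector space extends to $\R^n$, so
\begin{equation}\label{e:theta}
S[\varphi]\circ\theta=F(\varphi).
\end{equation}
The map $S[j]$ is injective, so (\ref{e:theta}) characterizes $\theta$. It follows that $\theta$ is natural, and that it is the identity for vector spaces.

Put $c(x)=F(x)(\pt)$. The map $c:M\to F(M)$ is natural and smooth, and $\theta\circ c=o$. Lemma \ref{l:wedge}, applied to $K(M,x)=\ker T_{c(x)}\theta$, shows that $\theta$ is an immersion at $c(x)$. As $F(M)$ is connected,
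\begin{equation}\label{e:dim}
\dim F(M)\leq\dim S[M].
\end{equation}
This settles the case $k=0$, so let $k\geq1$.

Let $u_i:\R^m\to U_i\subset M$, $i=1,\dots,k$, be diffeomorphisms onto open sets, and put $O=S[M]|_{U_1\times\dots\times U_k}$. Such sets $O$ are open and connected, and they cover $S[M]$. Define $w_i:U_i\to\R^{m+1}$ by $w_i(x)=(u_i^{-1}(x),i)$.

Call a smooth map $u:\R^{m+1}\to M$ {\it admissible} if $u(\cdot,i)=u_i$ for all $i$. Admissible maps exist, because each $u_i$ is homotopic to a constant and $M$ is connected. We can insert any loop of constant maps into the homotopy from $u_i$ to $u_{i+1}$. So we can also prescribe, for each $i<k$, the homotopy class of the image under $u$ of a path between given points of $\R^m\times\{i\}$ and $\R^m\times\{i+1\}$.

For admissible $u$ put
$$s_u=F(u)\circ S[w_1,\dots,w_k]:O\to F(M).$$
Since $u\circ w_i=\id$, this is a section of $\theta$. By (\ref{e:dim}), its image is open. It is also closed in $\theta^{-1}(O)$, being the fixed point set of $s_u\circ\theta$. Thus $s_u(O)$ is a component of $\theta^{-1}(O)$, and $\theta$ maps it diffeomorphically onto $O$.

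Let $\Omega\subset F(M)$ be the set of all points $F(f)q$, where $V$ is a vector space, $f:V\to M$ and $q\in F(V)$. We claim that
\begin{equation}\label{e:sheets}
\Omega\cap\theta^{-1}(O)=\bigcup_us_u(O).
\end{equation}
The inclusion $\supset$ is clear. Let $p=F(f)q$ with $\theta(p)\in O$. By (\ref{e:lift}), we may replace $(V,f,q)$ by $(V\times\R,f\circ\pr_V,\Lambda(q))$. So we may assume that the points $y_i=\nu_i(q)$ are distinct. We have $f(y_i)\in U_i$. Choose $g:V\to\R^{m+1}$ equal to $w_i\circ f$ near $y_i$. For any admissible $u$, the maps $u\circ g$ and $f$ agree on a union $A$ of small disjoint closed balls around the $y_i$. Choose $u$ so that, in addition, they take a path from $y_i$ to $y_{i+1}$ to homotopic paths, for each $i<k$.

The space $V$ is homotopy equivalent, relative to $A$, to the space obtained from $A$ by attaching arcs from $y_i$ to $y_{i+1}$, since both spaces are contractible. Hence $f$ and $u\circ g$ are homotopic relative to $A$. By Whitney approximation, the homotopy can be taken smooth. As $\supp q=\{y_1,\dots,y_k\}$, Theorem \ref{t:jets} gives
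$$p=F(u)F(g)q=F(u)S[w_1,\dots,w_k]S[f]q=s_u(\theta(p)).$$
This proves (\ref{e:sheets}).

By (\ref{e:sheets}), the nonempty set $\Omega$ meets each $\theta^{-1}(O)$ in a union of components. So it is open and closed, and $\Omega=F(M)$. Now (\ref{e:sheets}) says that $\theta$ is a covering. Put $H(M,x)=\theta_*\pi_1(F(M),c(x))$. These groups contain the diagonal because $c$ lifts $o$. They form a natural subgroup because $\theta$ and $c$ are natural. By uniqueness of lifts, $F\simeq F_{S,H}$.
\end{proof}

For a map $\alpha:\{1,\dots,k'\}\to\{1,\dots,k\}$ and a $k$-tuple $\mathbf a$, we write $\alpha^*\mathbf a=(a_{\alpha(1)},\dots,a_{\alpha(k')})$.

\begin{theo}\label{t:morph}
Let $S$ and $S'$ be jet systems with $k$ and $k'$ points. Natural transformations $F_{S,H}\to F_{S',H'}$ correspond bijectively to pairs $(\alpha,\eta)$, where $\alpha^*H\subset H'$ and $\eta$ is a sequence of smooth maps $S_m\to S'_m$ with
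$$\eta(\ff\cdot s)=(\alpha^*\ff)\cdot\eta(s).$$
In particular, the functor $F_{S,H}$ determines $k$, $S$ and $H$, up to an isomorphism of $S$ and a simultaneous renumbering of the $k$ points.
\end{theo}

\begin{proof}
A pair $(\alpha,\eta)$ defines a natural map $\bar\eta:S[M]\to S'[M]$ by $[\mathbf u;s]\mapsto[\alpha^*\mathbf u;\eta(s)]$. It takes $o$ to $o'$ and induces $\alpha^*$ on fundamental groups. So it has a unique lift taking $c$ to $c'$, and this lift is natural.

Conversely, let $\zeta:F_{S,H}\to F_{S',H'}$ be natural. The support of a point of $S[\R]$ is contained in the set of its $k$ base points. By Lemma \ref{l:supp}(c) and polynomiality, as in Proposition \ref{p:base}, the natural transformations $F_{S,H}\to\Id$ are exactly the $k$ distinct projections $\nu_i$. Hence $\nu'_j\circ\zeta=\nu_{\alpha(j)}$ for a unique $\alpha$.

Let $\ff$ be a tuple of maps $V\to W$ between vector spaces, and let $p\in S[V]$. Put $\tilde p=S[\Gamma_1,\dots,\Gamma_k]p\in S[V\times\R]$, so that $S[\ff]p=S[\hat\ff]\tilde p$. Near the $j$th base point of $\zeta(\tilde p)$ we have $\hat\ff=f_{\alpha(j)}\circ\pr_V$. Therefore
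$$\zeta(S[\ff]p)=S'[\hat\ff]\zeta(\tilde p)=S'[\alpha^*\ff]S'[\pr_V]\zeta(\tilde p)=S'[\alpha^*\ff]\zeta(p).$$
So the restrictions $\eta$ of $\zeta$ to the fibers $S_m$ are equivariant, and $\zeta=\bar\eta$ on vector spaces. By (\ref{e:theta}), $\zeta$ covers $\bar\eta$ for every $M$. It takes $c$ to $c'$ by naturality. Thus $\alpha^*H\subset H'$, and $\zeta$ is the lift described above.
\end{proof}

Together with Proposition \ref{p:conn}, the main theorem gives the following.

\begin{cor}
For every functor $F:\cC\to\cC$ with the point property, a linear connection on $M$ makes $F(M)$ a $k$-tuple graded bundle over a covering of $M^k$. If there is exactly one natural transformation $F\to\Id$, then $F$ is a bundle functor.
\end{cor}

\begin{cor}\label{c:prod}
For an arbitrary functor $F:\cC\to\cC$ the following are equivalent:
\begin{itemize}
\item[(a)] $F$ preserves finite products;
\item[(b)] there is a constant $C$ such that $\dim F(M)\leq C\dim M$ for all $M$;
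\item[(c)] there are Weil algebras $A_1,\dots,A_k$ such that $F(M)$ is naturally the covering of $T^{A_1}M\times\dots\times T^{A_k}M$ belonging to a natural subgroup of $\pi_1^k$.
\end{itemize}
In particular, a functor which preserves the dimension is isomorphic to the identity. A functor which doubles the dimension is either the tangent functor or one of the coverings $\Pi_1(M)/N$ of $M\times M$.
\end{cor}

\begin{proof}
Each condition implies the point property, so $F=F_{S,H}$. If (a) holds and $\dim M=m$, then $\dim F(M)=\dim F(\R^m)=m\dim F(\R)$, which gives (b).

Assume (b). The part of degree $d$ of the tangent space of $S_m$ at the origin is a homogeneous polynomial functor of $\R^m$, of degree $d$. It is a direct sum of Schur functors \cite[Chapter I, Appendix A]{Mac}, so it is either zero or has dimension growing like $m^d$. Hence all homogeneous coordinates on $S_m$ have degree one. Thus $S_m$ is a vector space, and for tuples $\mathbf a$ of linear maps, $\mathbf a\cdot s$ is linear both in $\mathbf a$ and in $s$.

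Let $\mathbf e_i$ be the tuple with $\id$ in the $i$th place and $0$ elsewhere. These tuples act as complementary projections, so $S_m=\prod_iS^i_m$, where $S_m^i=\mathbf e_i\cdot S_m$. Moreover,
$$\mathbf e_i\cdot(\ff\cdot s)=(0,\dots,f_i,\dots,0)\cdot(\mathbf e_i\cdot s).$$
So each $S^i$ is a $1$-point system and $S[M]=\prod_iS^i[M]$. Linearity also gives $S^i_{m+n}=S^i_m\times S^i_n$. Hence $S^i[\,\cdot\,]$ is a product preserving bundle functor, that is, a Weil functor \cite{Eck,KM,Luc}. This proves (c).

Assume (c). Naturality with respect to the projections and the inclusions of the factors gives $H(M\times M')=H(M)\times H(M')$. Since Weil functors preserve products, (a) follows.

The last statements are the cases $\sum_i\dim A_i=1$ and $\sum_i\dim A_i=2$.
\end{proof}

\section{General functors}

We now drop the point property. Let $F:\cC\to\cM$ be any functor. Put $B=F(\pt)$, and let $\pi:F(M)\to B$ be induced by $M\to\pt$. Let $F^0(M)$ be the set of all points $F(f)q$, where $f$ is a smooth map from a vector space to $M$.

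\begin{theo}\label{t:family}
\begin{itemize}
\item[(a)] $F^0$ is an open subfunctor of $F$, and $\pi:F^0(M)\to B$ is a surjective submersion.
\item[(b)] For each $b\in B$, the fibers $F^0(M)\cap\pi^{-1}(b)$ form a functor isomorphic to some $F_{S,H}$.
\item[(c)] If $M$ is simply connected, then $F^0(M)$ is also closed in $F(M)$. If in addition $F(M)$ is connected, then $F^0(M)=F(M)$.
\end{itemize}
\end{theo}

\begin{proof}
For a vector space $V$, Theorems \ref{t:reg} and \ref{t:GR} show that $\pi:F(V)\to B$ is a graded bundle over each component of $B$. So it is a submersion with connected fibers. Let $R(M)\subset F(M)$ be the open set where $\pi$ is a submersion. Since $\pi\circ F(f)=\pi$, we have $F(f)R(M)\subset R(N)$. In particular, $F^0(M)\subset R(M)$.

Let $F_b(M)$ be the component of the submanifold $R(M)\cap\pi^{-1}(b)$ which contains the connected set $\{F(x)b:x\in M\}$. Then $F_b:\cC\to\cC$ is a functor with the point property, and $F_b(V)=\pi^{-1}(b)$ for vector spaces. Theorem \ref{t:main} gives $F_b\simeq F_{S,H}$ and $F_b(M)=F^0(M)\cap\pi^{-1}(b)$. This proves (b).

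Thus $F^0(M)$ is the union of those components of the fibers of the submersion $R(M)\to B$ which meet the section $F(x)$. It contains a neighbourhood of the section. It is invariant under the flows of compactly supported vertical vector fields, and these flows act transitively on each component of a fiber. So $F^0(M)$ is open, which proves (a).

Let $M$ be simply connected, and let $p_n\in F^0(M)$ converge to $p\in F(M)$. Take a closed embedding $j$ of $M$ into a vector space $V$, and put $q_n=F(j)p_n$ and $q=F(j)p$. There are a neighbourhood $U$ of the finite set $\sigma(q)$ and a smooth map $g:V\to M$ such that $g\circ j=\id$ on $j^{-1}(U)$. Indeed, take local retractions near the points of $\sigma(q)\cap j(M)$. As $M$ is connected, they can be extended to a map which is constant outside disjoint balls around these points.

Apply Proposition \ref{p:spec}(b) to a function $\varphi\geq0$ which vanishes on $\sigma(q)$ and equals $1$ outside $U$. We get $\sigma(q_n)\subset U$ for large $n$. Fix such $n$ and put $b=\pi(p_n)$. The support of $q_n$ is the same for $F$ and for $F_b$, since $F_b(V\times\R)$ is a submanifold of $F(V\times\R)$. By Lemma \ref{l:supp}(c), the base points of $p_n$ therefore lie in $j^{-1}(U)$.

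As $M$ is simply connected, $F_b(M)$ is the multijet bundle $S[M]$ itself. So $F(g\circ j)p_n=p_n$. In the limit we get $p=F(g)q\in F^0(M)$.
\end{proof}

\begin{example}
Connes' tangent groupoid \cite{Con},
$$\mathbb TM=\bigl(M\times M\times(\R\setminus\{0\})\bigr)\sqcup\bigl(TM\times\{0\}\bigr),$$
is a functor $\cC\to\cC$ with $B=\R$. Its fibers have $k=2$ for $b\neq0$ and $k=1$ for $b=0$, so $k$ can jump. The pull-back $\Pi_1(M)\times_{M\times M}\mathbb TM$ is again a functor $\cC\to\cC$. Its fiber over $0$ is disconnected whenever $\pi_1(M)\neq1$. Hence simple connectivity is needed for the equality in (c).
\end{example}

\begin{remark}
Connectedness of the values is needed in Theorem \ref{t:main}. Any homotopy invariant functor with values in countable sets, such as $H_2(M;\Z)$, is a functor $\cC\to\cM$. It also matters that $F$ is defined on manifolds of infinite topological type, which were used in Lemma \ref{l:wedge}. On manifolds with finitely generated homology, $H_1(M;\R)$ would be a counterexample.
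\end{remark}

Finally, one may ask for a dual theory, in which cotangent bundles would replace tangent bundles. On the category of all smooth maps there is none.

\begin{theo}
Every contravariant functor $G:\cC\to\cC$ is isomorphic to a constant functor.
\end{theo}

\begin{proof}
Put $Y=G(M\times\R)$ and fix $\psi\in C^\infty(G(M))$. For $y\in Y$ let $c_y(t)=\psi(G(\Gamma_t)y)$. For smooth $g:\R\to\R$ we have
\begin{equation}\label{e:contra}
c_{G(\id\times g)y}=c_y\circ g.
\end{equation}
The functions $y\mapsto c_y(t)$ belong to $C(Y,\R)$, which is separable and metrizable in the compact-open topology. As in the proof of Theorem \ref{t:reg}, there are distinct $t_n\to t_*$ such that $c_y(t_n)\to c_y(t_*)$ for all $y$. By (\ref{e:contra}) and Lemma \ref{l:seq}, each $c_y$ is continuous.

Suppose that some $c_y$ is not constant. Then its image contains an interval. By (\ref{e:contra}), the image of the smooth map
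$$Y\to\R^n,\qquad y'\mapsto(c_{y'}(1),\dots,c_{y'}(n)),$$
contains a cube. This is impossible for $n>\dim Y$. Hence $G(\Gamma_t)$ does not depend on $t$, and $G$ is homotopy invariant.

Put $B=G(\pt)$, and let $\epsilon:B\to G(M)$ be induced by $M\to\pt$. This natural map is a section of $G(x):G(M)\to B$ for each $x\in M$. Fix $b\in B$. By homotopy invariance, the contravariant functor $K(M,x)=\ker T_{\epsilon(b)}G(x)$ vanishes on vector spaces. So it vanishes identically, by Lemma \ref{l:wedge}. Thus $\dim G(M)=\dim B$, and the image of the section $\epsilon$ is open and closed. Hence $\epsilon$ is a diffeomorphism.
\end{proof}

\end{document}
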